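\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}

\def\M{\mathcal{M}}
\def\R{\mathcal{R}}

\begin{document}

\title{Group strategy-proof and efficient allocation of objects with multiple copies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When every object has one copy, the group strategy-proof and Pareto efficient allocation mechanisms are known to be the trading cycles mechanisms. When objects have multiple copies, as schools do, no comparable description has been available, and the class contains mechanisms in which nobody owns anything. We give two characterizations that hold for all capacities. First, a mechanism is group strategy-proof and efficient if and only if it selects the competitive allocation of a regular market. This is a fixed list of allocations with prices and budgets that satisfies an exchange condition and has a unique equilibrium allocation whenever preferences are almost unanimous. Second, the boundedly invariant mechanisms in the class are exactly those computed by a version of top trading cycles in which rights belong to coalitions. We apply the results to school choice and to housing markets with identical houses.
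\end{abstract}

\section{Introduction}

We consider the allocation of indivisible objects without money when each agent needs one object and objects come in multiple copies. This is the model of school choice \citep{AS2003}, and it contains the house allocation model as the case in which every object has a single copy. Two standard requirements on a mechanism are that its outcomes be Pareto efficient and that no group of agents gain by misreporting. We ask which mechanisms meet both.

With single copies the answer is known. Building on \citet{Papai2000}, \citet{PU2017} prove that they are the trading cycles mechanisms (see also \citealp{Bade2020}). Apart from an exceptional case with three objects, at every step each remaining object has an owner, save at most one that has a broker, and agents trade along cycles. With multiple copies, many group strategy-proof and efficient mechanisms have been constructed, among them an extension of trading cycles \citep{PU2011}. But the structure of the whole class has remained an open problem. To our knowledge, the best general result is the test of \citet{RA2020}, which asks us to inspect the mechanism faced by every pair of agents at every report of the others.

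The difficulty is that ownership no longer describes the class. We will see that two copies per object allow a mechanism in which no agent is guaranteed any object. They also allow a mechanism in which one agent's ranking of the two worst objects decides who receives the object that everybody likes best.

Our \textbf{first} contribution is a characterization of the whole class in which prices replace ownership. A market is a list of allocations, each with a price for every object and a budget for every agent. The list is fixed before preferences are reported. We call it \textbf{regular} if it satisfies an exchange condition and has exactly one equilibrium allocation whenever agents' preferences are almost unanimous. We prove that a regular market has exactly one equilibrium allocation at \emph{every} preference profile, and that the mechanisms obtained in this way are exactly the group strategy-proof and efficient ones. The result holds for any numbers of agents, objects and copies, with or without an outside option. Its main step shows that exclusion passes from one agent to another: if an agent envies an object, then she can also be denied everything that a holder of that object envies.

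Our \textbf{second} contribution is to identify the part of the class that can still be computed by pointing and trading. We define a \textbf{coalitional trading} algorithm in which a group of agents may hold a right that none of its members holds alone. We prove that it computes exactly the group strategy-proof and efficient mechanisms that are boundedly invariant, which means that the way an agent orders the objects below $a$ does not affect who receives $a$.

Section \ref{sec:model} sets up the model. Sections \ref{sec:prices} and \ref{sec:trading} give the two characterizations. Section \ref{sec:applications} applies them to school choice and to housing markets with identical houses, and Section \ref{sec:literature} compares them with earlier work. Proofs are collected in the appendices.

\section{The multiple copies model}\label{sec:model}

An economy consists of a set $I$ of $n$ agents, a set $O$ of $m$ objects, and a number $q_a\ge 1$ of copies of every object $a$, with $\sum_a q_a\ge n$. An outside option, if there is one, is an object with $n$ copies. An \textbf{allocation} is a mapping $\mu:I\to O$ with $|\mu^{-1}(a)|\le q_a$ for all $a$. The agents in $\mu^{-1}(a)$ are the holders of $a$, and $a$ is \textbf{full} if it has $q_a$ holders.

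Each agent $i$ has a linear order $\succ_i$ on $O$, and all linear orders are allowed. We write $a\succsim_i b$ if $a\succ_i b$ or $a=b$. To \emph{raise} or \emph{lower} an object in a ranking is to move it up or down while keeping the order of the other objects. Agent $i$ \textbf{envies} $a$ in $\mu$ if $a\succ_i\mu(i)$. The \textbf{envy set} of $\mu$ at the profile $\succ$ is
\[
E(\succ,\mu)=\{(i,a)\in I\times O: a\succ_i\mu(i)\}.
\]
An allocation is \textbf{efficient} if no other allocation makes all agents weakly better off. In an efficient allocation every envied object is full, and no two agents envy each other's objects.

A \textbf{mechanism} $f$ selects an allocation $f(\succ)$ at every profile. It is efficient if it always selects an efficient allocation. It is \textbf{group strategy-proof} if there is no profile at which some coalition can change its reports so that all its members are weakly better off and one is strictly better off. It is \textbf{monotonic} if $f(\succ)=\mu$ and $E(\succ',\mu)\subset E(\succ,\mu)$ imply $f(\succ')=\mu$. The following lemma is well known \citep{Papai2000,Takamiya2001,RA2020}.

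\begin{lemma}\label{lem:monotonic}
A mechanism is group strategy-proof if and only if it is monotonic. Under such a mechanism, an agent whose change of report leaves her own object unchanged leaves the allocation unchanged.
\end{lemma}

\section{Characterization by prices}\label{sec:prices}

\subsection{The problem with ownership under multiple copies}

An agent who owns a copy of an object can obtain it by ranking it first, whatever the others report. Our first example has no such agent.

\begin{example}\label{ex:couple}
There are four agents $\{1,2,3,4\}$ and $m\ge2$ objects with two copies each. If no object is ranked first by three or more agents, everybody receives her first choice. Otherwise there is exactly one such object. It goes to $\{3,4\}$ if both of them rank it first, and to $\{1,2\}$ if not. The other two agents receive their favorite objects among the rest.

No agent is guaranteed any object. Agents $1$ and $2$ lose $a$ when $3$ and $4$ both ask for it. Each of $3$ and $4$ loses $a$ when $1$ and $2$ ask for it and her partner does not. We verify below that the mechanism is group strategy-proof and efficient.
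\end{example}

One may hope to repair the theory by letting groups own objects. Section \ref{Section:rights} does so, but the repair does not cover the whole class. In a trading cycles mechanism with single copies, if all agents agree on the best and the second-best object, the rest of their rankings has no effect on who receives the best one. With multiple copies the very bottom of a ranking can matter.

\begin{example}\label{ex:deep}
Suppose that $O=\{a_1,\ldots,a_m\}$ with $m\ge3$, and that every object has at least two copies. Let $s=q_{a_1}+\cdots+q_{a_{m-2}}+1$, and suppose that the agents are $0,1,\ldots,n-1$ with $n>s$. Consider a trial in which agents $1,\ldots,s$ take their favorite remaining objects in turn. Let $\tau(t)$ be the object that agent $t$ takes when all of them have the ranking $a_1\succ\cdots\succ a_m$. Thus agents $1,\ldots,s-1$ exhaust $a_1,\ldots,a_{m-2}$, and $\tau(s)=a_{m-1}$.

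The mechanism first runs the trial with the reported preferences. If every $t\in\{1,\ldots,s\}$ takes $\tau(t)$, it runs serial dictatorship in the order $1,\ldots,s,0,s+1,\ldots,n-1$. Otherwise it runs serial dictatorship in the order $0,1,\ldots,n-1$.
\end{example}

\begin{proposition}\label{prop:deep}
The mechanism in Example \ref{ex:deep} is group strategy-proof and efficient. When all agents report $a_1\succ\cdots\succ a_m$, agent $0$ does not receive $a_1$. If agent $s$ alone exchanges $a_{m-1}$ and $a_m$ in her report, agent $0$ receives $a_1$.
\end{proposition}

So a procedure that settles the most popular objects first, and reads only the top of each ranking in doing so, cannot describe the class. This leads us to an equilibrium description.

\subsection{Our characterization}

\begin{definition}\label{def:price}
A \textbf{price system} $\pi=(\mu,p,w)$ consists of an allocation $\mu$, prices $p\in\mathbb{R}_+^O$ and budgets $w\in\mathbb{R}_+^I$ such that
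\begin{enumerate}
\item $p_{\mu(i)}\le w_i$ for every agent $i$;
\item $p_a=0$ for every object $a$ that is not full in $\mu$.
\end{enumerate}
Its set of \textbf{exclusions} is $X(\pi)=\{(i,a):p_a>w_i\}$. It is an \textbf{equilibrium} at $\succ$ if every agent receives her favorite affordable object, that is, if $E(\succ,\mu)\subset X(\pi)$.
\end{definition}

A \textbf{market} is a set $\M$ of price systems. An allocation \textbf{clears} $\M$ at $\succ$ if it is the allocation of some $\pi\in\M$ that is an equilibrium at $\succ$.

Call a profile \textbf{almost unanimous} if there is a ranking $\rhd$ of the objects such that every agent's preference either equals $\rhd$ or is obtained from $\rhd$ by raising one object. At most $m!\,(1+\binom m2)^n$ of the $(m!)^n$ profiles are almost unanimous.

\begin{definition}\label{def:regular}
A market $\M$ is \textbf{regular} if the following two conditions hold.
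\begin{enumerate}
\item At every almost unanimous profile, exactly one allocation clears $\M$.
\item Let $\pi,\pi'\in\M$ have the same allocation, and let $F=X(\pi)\cap X(\pi')$. If
\[
(i,a),(j,b)\in F,\qquad (i,b)\in X(\pi),\qquad (j,a)\in X(\pi'),
\]
then some $\pi''\in\M$ with that allocation has $X(\pi'')\supset F\cup\{(i,b),(j,a)\}$.
\end{enumerate}
\end{definition}

Condition 2 is the exchange condition, and it makes no reference to preferences. It has force only when $b$ is more expensive than $a$ in $\pi$ and cheaper than $a$ in $\pi'$. It then asks for a third price system that excludes both agents from both objects and keeps the exclusions common to the first two.

\begin{theorem}\label{thm:market}
At every profile, exactly one allocation clears a regular market. A mechanism is group strategy-proof and efficient if and only if there is a regular market whose clearing allocation it selects at every profile.
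\end{theorem}

Theorem \ref{thm:market} is not a second welfare theorem. Supporting an efficient allocation by prices at one profile is easy. Here the mechanism must select the same allocation at all the other profiles where those prices and budgets form an equilibrium. For instance, suppose that agents $1$ and $2$ own the single copies of $a$ and $b$ and exchange them under top trading cycles. Making $b$ more expensive, with budgets equal to expenditures, supports the exchange. But that price system is also an equilibrium when both agents prefer $b$, and then agent $2$ keeps $b$. So it cannot belong to the market of this mechanism.

We briefly explain the two directions of the proof. Fix an allocation selected by a group strategy-proof and efficient mechanism, and let agents envy more and more objects for as long as the allocation remains selected. We show that when no more envy can be added, the sets of envied objects are nested across agents. Nested sets are exactly what common prices and personal budgets can express. For the converse, the exchange condition lets us write the number of clearing allocations as a linear combination of choices from nested sets. We show that such a function is constant if it is constant on the almost unanimous profiles.

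\medskip
\noindent\textbf{Example \ref{ex:couple} revisited.} Let $\M$ contain every allocation with zero prices and budgets. Add all price systems in which one object $a$ costs $1$, the others cost $0$, and
\begin{itemize}
\item $a$ is held by $\{3,4\}$ and the budgets are $(0,0,1,1)$; or
\item $a$ is held by $\{1,2\}$ and the budgets are $(1,1,0,1)$ or $(1,1,1,0)$.
\end{itemize}
At every profile the only clearing allocation is the one described in the example. The exchange condition is trivial, because a price system excludes agents from at most one object. So the mechanism is group strategy-proof and efficient.

\medskip
The theorem also shows that a designer has no freedom left once the almost unanimous profiles are dealt with.

\begin{corollary}\label{cor:determined}
Two group strategy-proof and efficient mechanisms that agree at all almost unanimous profiles are identical.
\end{corollary}

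\section{Characterization by coalitional trading}\label{sec:trading}

\subsection{Rights of coalitions}\label{Section:rights}

A \textbf{submatching} assigns objects to some of the agents without exceeding any capacity. We regard it as a set of agent-object pairs. Two submatchings are compatible if they agree on every agent whom both of them match.

\begin{definition}\label{def:rights}
A \textbf{rights system} is a set $\R$ of submatchings that contains the empty one and satisfies the following two conditions.
\begin{enumerate}
\item If $\sigma,\sigma'\in\R$ are compatible, then $\sigma\cup\sigma'\in\R$.
\item Suppose that $\sigma\in\R$ leaves some agents unmatched, and that each of them names an object that is not full in $\sigma$. Then giving some nonempty set of them the objects they name extends $\sigma$ to a member of $\R$.
\end{enumerate}
\end{definition}

We read $\sigma\in\R$ as saying that the agents matched by $\sigma$ are jointly entitled to their objects. Condition 1 says that rights can be exercised together. In particular, they never overfill an object. Condition 2 plays the role of the fact that a cycle exists at every step of top trading cycles.

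\begin{center}\textbf{Coalitional trading}\end{center}
\begin{quote}
\textbf{Notation}: Fix a rights system $\R$, and let $\sigma_0$ be the empty submatching.

\textbf{Step} $t\ge1$: Every agent who is unmatched in $\sigma_{t-1}$ points to her favorite object among those that are not full in $\sigma_{t-1}$. Choose any $\sigma_t\in\R$ that extends $\sigma_{t-1}$ by giving a nonempty set of these agents the objects they point to. Stop when all agents are matched.
\end{quote}

\subsection{The mechanisms that trading can compute}

Following \citet{BH2012}, call a mechanism \textbf{boundedly invariant} if, for every object $a$, an agent who only reorders the objects she ranks below $a$ does not change the set of holders of $a$.

\begin{theorem}\label{thm:trading}
For every rights system, the outcome of coalitional trading does not depend on the choices made in its steps. A mechanism is group strategy-proof, efficient and boundedly invariant if and only if it is computed by coalitional trading for some rights system.
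\end{theorem}

We now have three nested classes. The top trading cycles mechanisms of \citet{AS2003} are group strategy-proof and efficient. They are also boundedly invariant, since nobody points below $a$ while $a$ has a free copy. So they are coalitional trading mechanisms, and these in turn are market mechanisms. Both inclusions are strict. Example \ref{ex:couple} is boundedly invariant, but a pair of agents has rights there and no individual has any. Example \ref{ex:deep} is not boundedly invariant.

\section{Two applications}\label{sec:applications}

Our first application is to explaining school assignments. Cutoff descriptions are known for particular mechanisms, such as top trading cycles \citep{DM2018,LL2021}. Theorem \ref{thm:market} supplies one for every group strategy-proof and efficient mechanism, with a single cutoff for each school and a single score for each student.

\begin{corollary}\label{cor:cutoff}
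Let $f$ be group strategy-proof and efficient, and let $\mu=f(\succ)$. There are cutoffs for the objects and scores for the agents, all in $\{0,\ldots,m-1\}$, such that $\mu$ gives every agent her favorite object among those whose cutoff is at most her score. Moreover, $f$ selects $\mu$ at every profile at which this statement is true for the same cutoffs and scores.
\end{corollary}

So a message of $(2n+m)\lceil\log_2m\rceil$ bits certifies the outcome of a publicly known mechanism, and each student needs only her own preferences to check it.

Our second application is to the housing market of \citet{SS1974} with identical houses. Each agent $i$ owns one copy of an object $\omega(i)$, and there are no other copies. A mechanism is \textbf{individually rational} if it always gives $i$ an object at least as good as $\omega(i)$. With single copies, top trading cycles is the only individually rational, efficient and strategy-proof mechanism \citep{Ma1994}. With identical houses, top trading cycles with fixed tie-breaking is group strategy-proof and efficient \citep{ST2026}, but \citet{Klaus2026} constructs another individually rational mechanism with these properties. We can describe all of them. In the terminology of \citet{Zhang2020}, call a submatching \textbf{self-enforcing} if it redistributes the endowments of the agents it matches.

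\begin{corollary}\label{cor:housing}
Consider a housing market with identical houses.
\begin{enumerate}
\item A mechanism is individually rational, group strategy-proof and efficient if and only if it selects the clearing allocation of a regular market in which every price system satisfies $w_i\ge p_{\omega(i)}$ for all $i$.
\item It has these properties and is boundedly invariant if and only if it is computed by coalitional trading for a rights system whose members are all self-enforcing.
\end{enumerate}
\end{corollary}

In part 2 every step of the algorithm clears a union of trading cycles. With two objects bounded invariance is vacuous, so part 2 covers the five-agent, two-object example of \citet{Klaus2026}.

\section{Related literature}\label{sec:literature}

The closest results are those of \citet{Papai2000} and \citet{PU2017} for single copies. Like their proofs, ours varies the order in which agents rank two objects. They use this device to find the agent who controls an object, whereas Example \ref{ex:couple} shows that no such agent need exist in our model. With single copies, trading cycles remains the more explicit description. Theorem \ref{thm:market} gives no step-by-step algorithm for the whole class, and condition 1 of regularity still has to be checked at exponentially many profiles.

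\citet{RA2020} allow arbitrary feasibility constraints and characterize group strategy-proofness through two-agent marginal mechanisms. They note that this is not a closed-form description. \citet{RA2023} give sufficient conditions within a class of greedy algorithms. Our results use capacity constraints and extract structure that holds for all agents at once. \citet{DK2025} show that, with capacities, monotonicity upgrades pairwise efficiency and non-wastefulness to efficiency. In line with this, those are the only two consequences of efficiency that our necessity proofs use. Examples \ref{ex:couple} and \ref{ex:deep} share a feature with the example of \citet{Klaus2026}: an agent loses her priority when the others' reports fit a specified pattern.

Competitive prices for top trading cycles go back to \citet{SS1974}, and \citet{DM2018} and \citet{LL2021} develop them for school choice. These papers start from a given algorithm. \citet{Segal2007} shows that monotonic social choice rules can be verified by giving each agent a budget set. His budget sets are in general unrelated across agents. The necessity part of Theorem \ref{thm:market} shows that, for the mechanisms we study, they can be generated by one price vector. Whether this remains true with indifferences or distributional constraints is a question we do not address.

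\appendix

\section{Proof of Theorem \ref{thm:market}}

For $E\subset I\times O$, write $E_i=\{a:(i,a)\in E\}$. Call $E$ \textbf{nested} if the sets $E_i$ are totally ordered by inclusion. The exclusions of any price system are nested.

\paragraph{Every group strategy-proof and efficient mechanism has a regular market.}
Let $f$ be such a mechanism. Call $E$ \textbf{admissible} for $\mu$ if it contains no pair $(i,\mu(i))$ and $f(\succ)=\mu$ whenever $E(\succ,\mu)\subset E$. By monotonicity it suffices to check one profile with $E(\succ,\mu)=E$. Subsets of admissible sets are admissible. We repeatedly use Lemma \ref{lem:monotonic}, in particular the fact that an agent who lowers an object she does not receive leaves the outcome unchanged.

\begin{lemma}\label{lem:pass}
Let $E$ be admissible for $\mu$, and suppose that $\mu(j)=a$ and $(j,b)\in E$. Let $W=\{i:(i,a)\in E\}$. Then $E^+=E\cup(W\times\{b\})$ is admissible for $\mu$.
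\end{lemma}

\begin{proof}
We have $a\ne b$ and $j\notin W$. No member of $W$ holds $a$ in $\mu$. None holds $b$ either, since at a profile with envy set $E$ she and $j$ would envy each other's objects. We use induction on $|W|$, with $\mu$, $j$ and $b$ fixed. The case $W=\emptyset$ is trivial. Suppose that the lemma holds for smaller sets and that $E^+$ is not admissible.

\medskip\noindent\textbf{Step 1}: \emph{If $E(\succ,\mu)\subset E^+$ and $\nu=f(\succ)\neq\mu$, then $\nu(i)\in\{a,b\}$ and $\nu(i)\succ_i\mu(i)$ for every $i\in W$.}

Let every agent $l$ move to the bottom all objects that she prefers to $\mu(l)$, except $\nu(l)$. The outcome remains $\nu$, and the envy set of $\mu$ becomes
\[
G=\{(l,\nu(l)):\nu(l)\succ_l\mu(l)\}\subset E^+.
\]
So $G$ is not admissible for $\mu$. If $G$ contained neither $(i,a)$ nor $(i,b)$ for some $i\in W$, it would be a subset of $(E\setminus\{(i,a)\})^+$, which is admissible by induction. This proves Step 1.

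\medskip\noindent\textbf{Step 2}: \emph{A family of profiles.}

For each $l\notin W$, fix a ranking under which she envies exactly $E_l$ in $\mu$, and under which $a$ is last if $\mu(l)\ne a$. For each $i\in W$, fix four rankings $[a]$, $[b]$, $[ab]$ and $[ba]$. Each starts with the objects in the bracket, in that order, followed by $\mu(i)$. Every profile formed from these rankings has $E(\succ,\mu)\subset E^+$.

Call $Y\subset W$ \emph{winning} if the outcome differs from $\mu$ when the members of $Y$ report $[a]$ and the members of $W\setminus Y$ report $[b]$. Step 1 and monotonicity give the following fact.
\begin{itemize}
\item[$(*)$] If a profile in the family has an outcome other than $\mu$, then every member of $W$ receives an object in her bracket, and those who receive $a$ form a winning set.
\end{itemize}
A winning set exists. To see this, let the members of $W$ envy exactly the objects specified by $E^+$. The outcome is not $\mu$, so by Step 1 each of them receives $a$ or $b$. By monotonicity, those who receive $a$ form a winning set. On the other hand, $W$ is not winning, because $E$ is admissible. So the next step yields a contradiction.

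\medskip\noindent\textbf{Step 3}: \emph{If $Y$ is winning and $k\in W\setminus Y$, then $Y\cup\{k\}$ is winning.}

We use induction on $|Y|$. Let $\nu$ be the outcome of the profile that defines $Y$, and let $\succ$ be obtained from that profile by switching $k$ from $[b]$ to $[ab]$. By strategy-proofness, $k$ receives $a$ or $b$ at $\succ$. If she receives $a$, we are done by $(*)$. Suppose that she receives $b$. Then $f(\succ)=\nu$, and $k$ envies $a$, so $a$ is full in $\nu$. We show that this is impossible.

If $Y=\emptyset$, none of the $q_a$ holders of $a$ in $\nu$ belongs to $W$. At most $q_a-1$ agents other than $j$ hold $a$ in $\mu$. So some holder of $a$ in $\nu$ either is $j$ or ranks $a$ last. In both cases she prefers $b$ to $a$. She and $k$ then envy each other's objects, which contradicts efficiency.

If $Y\ne\emptyset$, pick $i\in Y$. Starting from $\succ$, switch $i$ from $[a]$ to $[ba]$. She receives $a$ or $b$. If she received $a$, the outcome would be $\nu$, in which $i$ and $k$ would envy each other's objects. So she receives $b$. By $(*)$, either $Y\setminus\{i\}$ or $Y'=(Y\setminus\{i\})\cup\{k\}$ is winning. By the induction hypothesis, $Y'$ is winning in both cases.

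Let $\succ^*$ be obtained from $\succ$ by switching $i$ from $[a]$ to $[ab]$. Since $\nu(i)=a$, we have $f(\succ^*)=\nu$, so $k$ receives $b$ at $\succ^*$. We can also reach $\succ^*$ from the profile that defines $Y'$. First switch $i$ from $[b]$ to $[ab]$. She receives $a$ or $b$, so by $(*)$ agent $k$, who reports $[a]$, receives $a$. Then switch $k$ from $[a]$ to $[ab]$. She still receives $a$, and the profile is now $\succ^*$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:nested}
Every maximal admissible set for $\mu$ is nested.
\end{lemma}

\begin{proof}
Let $E$ be maximal, and suppose that $a\in E_i\setminus E_j$ and $b\in E_j\setminus E_i$. If $\mu(j)=a$, Lemma \ref{lem:pass} would allow us to add $(i,b)$ to $E$. So $\mu(j)\ne a$, and likewise $\mu(i)\ne b$.

Take $\succ$ with $E(\succ,\mu)=E$. Let $\succ'_i$ raise $b$ to just above $\mu(i)$, and let $\succ'_j$ raise $a$ to just above $\mu(j)$. Put $\nu=f(\succ'_i,\succ_{-i})$. By maximality $\nu\neq\mu$. Hence $\nu(i)=b$, for otherwise lowering $b$ again would leave the outcome at $\nu$. Note that $i$ envies $a$ in $\nu$. We claim that
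\[
\nu(j)\ne a\quad\text{and}\quad f(\succ'_i,\succ'_j,\succ_{-ij})=\nu .
\]
If $\nu(j)\succsim_j b$, then $\nu(j)\succ_j\mu(j)$. So $a$ is below $\nu(j)$ under both $\succ_j$ and $\succ'_j$, and the claim follows from monotonicity. If $b\succ_j\nu(j)$, then $j$ envies an object whose holder $i$ envies $a$. By Lemma \ref{lem:pass}, the envy set of $\nu$ at $(\succ'_i,\succ_{-i})$ remains admissible for $\nu$ when $(j,a)$ is added. This again gives the claim.

Exchanging the roles of $i$ and $j$ shows that $f(\succ'_i,\succ'_j,\succ_{-ij})$ equals $f(\succ'_j,\succ_{-j})$, which gives $a$ to $j$. This contradicts $\nu(j)\ne a$.
\end{proof}

\begin{lemma}\label{lem:exchange}
Suppose that $(i,a),(j,b)\in F$, and that $F\cup\{(i,b)\}$ and $F\cup\{(j,a)\}$ are admissible for $\mu$. Then so is $F\cup\{(i,b),(j,a)\}$.
\end{lemma}

\begin{proof}
We may assume that neither $(i,b)$ nor $(j,a)$ is in $F$, so that $i\ne j$ and $a\ne b$. Take a profile at which the envy set of $\mu$ is $F\cup\{(i,b),(j,a)\}$, with $a\succ_i b$ and $b\succ_j a$. Let $\nu$ be its outcome. By efficiency, $\nu(i)\ne b$ or $\nu(j)\ne a$. In the first case, $i$ can move $b$ to the bottom without changing the outcome. The envy set of $\mu$ becomes $F\cup\{(j,a)\}$, so $\nu=\mu$. The second case is symmetric.
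\end{proof}

Let $\M$ consist of all price systems $\pi=(\mu,p,w)$ such that $X(\pi)$ is admissible for $\mu$. Given a maximal admissible set $E$ for $\mu$, define
\[
p_a=|\{l:a\in E_l\}|,\qquad w_i=|\{l:E_l\supsetneq E_i\}|.
\]
If $a\in E_i$, then $p_a\ge w_i+1$. If $a\notin E_i$, then by Lemma \ref{lem:nested} every $E_l$ that contains $a$ strictly contains $E_i$, so $p_a\le w_i$. By efficiency only full objects occur in $E$, so all other objects have price zero. Thus $(\mu,p,w)$ belongs to $\M$ and its set of exclusions is $E$. It follows that every admissible set for $\mu$ is contained in the exclusions of a member of $\M$ with allocation $\mu$.

Applied to $E(\succ,f(\succ))$, this shows that $f(\succ)$ clears $\M$ at every $\succ$. By the definition of admissibility, no other allocation does. In particular, condition 1 of regularity holds. Condition 2 follows in the same way from Lemma \ref{lem:exchange}.

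\paragraph{Every regular market defines a group strategy-proof and efficient mechanism.}
Write $\operatorname{top}(B,\succ_i)$ for the best object of $B$ under $\succ_i$. A \textbf{chain function} is a linear combination of functions of the form
\[
\succ\ \longmapsto\ \prod_{i\in I}\mathbf{1}[\operatorname{top}(B_i,\succ_i)=x_i],
\]
where $x_i\in B_i\subset O$ and the sets $B_i$ are totally ordered by inclusion.

\begin{lemma}\label{lem:chain}
A chain function that is constant on the almost unanimous profiles is constant.
\end{lemma}

\begin{proof}
Let $\Phi$ be such a function. As in the decomposition of \citet{Hoeffding1948}, write each indicator as $1/|B_i|$ plus a function of $\operatorname{top}(B_i,\succ_i)$ that sums to zero over $B_i$. Expanding the products and collecting terms gives
\[
\Phi(\succ)=\sum_{(S,B)}h_{S,B}\big((\operatorname{top}(B_i,\succ_i))_{i\in S}\big).
\]
Here $S\subset I$, the family $B=(B_i)_{i\in S}$ is totally ordered by inclusion, and $h_{S,B}$ is a function on $\prod_{i\in S}B_i$ that sums to zero in each argument.

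Suppose that some $h_{S,B}$ with $S\ne\emptyset$ is not identically zero. Choose one with $|S|$ as large as possible and, for this $S$, with $\sum_i|B_i|$ as small as possible. Call it $h$. Because the sets $B_i$ are nested, there is a ranking $\rhd$ that places $O\setminus B_i$ above $B_i$ for every $i\in S$. Let $y_i=\operatorname{top}(B_i,\rhd)$.

Fix $x_i\in B_i\setminus\{y_i\}$ for each $i\in S$. Let $\succ_i^1$ be obtained from $\rhd$ by raising $x_i$ to just above $y_i$, and $\succ_i^0$ by raising it, if necessary, to just below $y_i$. For $\varepsilon\in\{0,1\}^S$, let $\succ^\varepsilon$ be the profile in which each $i\in S$ reports $\succ_i^{\varepsilon_i}$ and the others report $\rhd$. These profiles are almost unanimous, so
\[
\sum_\varepsilon(-1)^{\sum_i\varepsilon_i}\,\Phi(\succ^\varepsilon)=0.
\]
A term $(S',B')$ of $\Phi$ contributes nothing to this sum if $S\not\subset S'$, and it is zero if $S'\supsetneq S$. So let $S'=S$. If $B'_i\not\subset B_i$ for some $i$, then $B'_i$ has the same top under $\succ_i^0$ and $\succ_i^1$, and the term again contributes nothing. By minimality, only $h$ remains. Hence
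\[
\sum_\varepsilon(-1)^{\sum_i\varepsilon_i}\,h(z^\varepsilon)=0,
\]
where $z_i^\varepsilon=x_i$ if $\varepsilon_i=1$ and $z_i^\varepsilon=y_i$ otherwise. This identity holds trivially when $x_i=y_i$ for some $i$, so it holds for all $x\in\prod_{i\in S}B_i$.

The identity expresses $h(x)$ as a sum of functions, each of which is independent of at least one argument. Since $h$ sums to zero in every argument, it is orthogonal to all of them. So $\sum_xh(x)^2=0$, a contradiction.
\end{proof}

Let $\M$ be regular and fix an allocation $\mu$. For $F\subset I\times O$, let $u(F)=1$ if $F\subset X(\pi)$ for some $\pi\in\M$ with allocation $\mu$, and let $u(F)=0$ otherwise. Then $\mu$ clears $\M$ at $\succ$ if and only if $u(E(\succ,\mu))=1$. By M\"obius inversion,
\[
u(E)=\sum_{F\supset E}c(F),\qquad\text{where}\quad c(F)=\sum_{G\supset F}(-1)^{|G\setminus F|}u(G).
\]
If $F$ contains a pair $(i,\mu(i))$, then $c(F)=0$.

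We claim that $c(F)=0$ also when $F$ is not nested. Let $a\in F_i\setminus F_j$ and $b\in F_j\setminus F_i$. It suffices to show that, for every $G\supset F$ containing neither $(i,b)$ nor $(j,a)$,
\[
u(G)-u(G\cup\{(i,b)\})-u(G\cup\{(j,a)\})+u(G\cup\{(i,b),(j,a)\})=0 .
\]
If $u(G)=0$, all four terms vanish. Otherwise $G$ lies in a nested set $X(\pi)$, which must contain $(i,b)$ or $(j,a)$. So $u$ equals $1$ on at least one of the two middle sets. If it does so on exactly one, the last term is $0$. If it does so on both, the last term is $1$ by condition 2 of regularity. This proves the claim.

When $F$ contains no pair $(i,\mu(i))$, the inclusion $E(\succ,\mu)\subset F$ says that $\operatorname{top}(O\setminus F_i,\succ_i)=\mu(i)$ for all $i$. So $u(E(\succ,\mu))$ is a chain function of $\succ$. Summing over $\mu$, the number of clearing allocations is a chain function. It equals $1$ on the almost unanimous profiles, so by Lemma \ref{lem:chain} it equals $1$ everywhere.

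Let $f$ select the clearing allocation. An equilibrium remains an equilibrium when the envy set of its allocation shrinks. So $f$ is monotonic, and hence group strategy-proof. Finally, suppose that $(\mu,p,w)$ is an equilibrium and that $\nu\ne\mu$ makes all agents weakly better off. Every $i$ with $\nu(i)\ne\mu(i)$ has $p_{\nu(i)}>w_i\ge p_{\mu(i)}$. Then $\sum_ip_{\nu(i)}>\sum_ip_{\mu(i)}=\sum_ap_aq_a$, which no allocation satisfies. So $f$ is efficient. \qed

\section{Proof of Theorem \ref{thm:trading}}

\paragraph{Coalitional trading has the stated properties.}
Suppose that two runs $(\sigma_s)$ and $(\sigma'_t)$ at the same profile end in different allocations $\mu$ and $\mu'$. Among the agents with $\mu(i)\ne\mu'(i)$, choose $i$ to minimize $s+t$, where $s$ and $t$ are the steps at which she is matched in the two runs. By symmetry, assume that $a=\mu(i)\succ_i\mu'(i)$. Then $a$ is full in $\sigma'_{t-1}$. By minimality $\sigma_s$ and $\sigma'_{t-1}$ are compatible, so their union is a submatching. But the union gives $a$ to $i$ and to $q_a$ other agents. So the outcome is unique.

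The outcome is that of serial dictatorship in the order in which agents are matched, so it is efficient. If its envy set shrinks, every agent still points to her assigned object at the step in which she is matched. So the same run is valid, and the mechanism is monotonic.

Finally, suppose that an agent reorders the objects below $a$. As long as $a$ is not full, she points to the same object under both reports. So a run at the old profile is valid at the new one until $a$ becomes full, or to the end if it never does. The holders of $a$ are therefore the same.

\paragraph{Every mechanism with these properties has a rights system.}
Let $f$ be group strategy-proof, efficient and boundedly invariant. Call $C\subset I$ \textbf{secure} at $\succ$ if no change in the reports of $I\setminus C$ changes the object of any member of $C$. A union of secure sets is secure.

\begin{lemma}\label{lem:secure}
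If $a$ is envied in $\mu=f(\succ)$, then some set that is secure at $\succ$ contains all holders of $a$ and no agent who envies $a$.
\end{lemma}

\begin{proof}
Choose a maximal set $T$ such that $E(\succ,\mu)\cup(T\times\{a\})$ is admissible for $\mu$. It contains all agents who envy $a$ and no holder of $a$. We show that $C=I\setminus T$ is secure.

Let $\mathcal{P}$ be the set of report profiles of $T$ in which everybody ranks $a$ first. Bounded invariance, applied one agent at a time, gives the following fact.
\begin{itemize}
\item[$(\dagger)$] For any fixed reports of $C$, the set of holders of $a$ is the same for all elements of $\mathcal{P}$.
\end{itemize}
Let $\succ_T^0\in\mathcal{P}$ be obtained from $\succ_T$ by raising $a$ to the top. Then $f(\succ_C,\succ^0_T)=\mu$. So when $C$ reports $\succ_C$, the holders of $a$ are $\mu^{-1}(a)$ throughout $\mathcal{P}$.

Take $l\in C$ with $\mu(l)\neq a$, and keep the reports of the rest of $C$ fixed. If $l$ raises $a$ to the top against $\succ_T^0$, the outcome changes by the maximality of $T$, so she receives $a$. By $(\dagger)$, this report gives her $a$ against every element of $\mathcal{P}$.

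Suppose that with the report $\succ_l$ she receives $c$ against one element of $\mathcal{P}$ and a worse object against another. We know that $c\ne a$. Let her instead rank $c$ first and $a$ second. Against the first element she receives $c$. Against the second, strategy-proofness implies that she cannot obtain $c$. Since she can obtain $a$, she receives $a$. This contradicts $(\dagger)$.

So the objects of $C$ are constant on $\mathcal{P}$. Every other report profile of $T$ is obtained from an element of $\mathcal{P}$ by lowering $a$, which no member of $T$ receives. Hence $C$ is secure.
\end{proof}

Let $\R$ consist of the submatchings $\sigma$ such that the outcome of $f$ extends $\sigma$ whenever every agent $i$ matched by $\sigma$ ranks $\sigma(i)$ first. It contains the empty submatching. If $\sigma,\sigma'\in\R$ are compatible and the agents they match rank their objects first, the outcome extends both. So condition 1 of Definition \ref{def:rights} holds. By monotonicity, the restriction of $f(\succ)$ to any set that is secure at $\succ$ belongs to $\R$.

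For condition 2, let $\sigma\in\R$ match the set $C_0\ne I$, and let each $i\notin C_0$ name an object $x_i$ that is not full in $\sigma$. Take a profile $\succ$ in which each agent ranks $\sigma(i)$ or $x_i$ first, as applicable. Both $C_0$ and $I$ are secure at $\succ$. Let $C$ be minimal among the secure sets that strictly contain $C_0$. It suffices to show that every $k\in C\setminus C_0$ receives $x_k$.

Suppose that some such $k$ does not receive $a=x_k$. If the agents outside $C$ rank $a$ last, $k$ keeps her object and envies $a$, so $a$ is full. No outsider then holds $a$, since she and $k$ would envy each other's objects. Because $C$ is secure, its members hold all copies of $a$ whatever the outsiders report. Now let the outsiders rank $a$ first. They all envy $a$, as does $k$. Lemma \ref{lem:secure} gives a secure set $C'\subset C\setminus\{k\}$ that contains all holders of $a$. Its members have not changed their reports, so it is also secure at $\succ$. Since $a$ is not full in $\sigma$, we have $C'\not\subset C_0$. Then $C_0\cup C'$ contradicts the minimality of $C$. So $\R$ is a rights system.

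It remains to show that a run $(\sigma_t)$ at any profile $\succ$ ends in $\mu=f(\succ)$. Suppose that $\mu$ extends $\sigma_{t-1}$. For an agent $i$ matched at step $t$, the object $\mu(i)$ is not full in $\sigma_{t-1}$, so $\sigma_t(i)\succsim_i\mu(i)$. Let every agent matched by $\sigma_t$ raise $\sigma_t(i)$ to the top. This adds nothing to the envy set of $\mu$, so the outcome is still $\mu$. Since $\sigma_t\in\R$, the allocation $\mu$ extends $\sigma_t$. Induction on $t$ completes the proof. \qed

\section{Proofs of the remaining results}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:monotonic}}]
Let $f$ be group strategy-proof. If a change of report by $i$ leaves her object unchanged but changes that of $j$, then $\{i,j\}$ can manipulate at one of the two profiles. This proves the second statement. Now let $f(\succ)=\mu$, and let one agent $i$ switch to a report $\succ'_i$ under which she envies no new object in $\mu$. Her new object $c$ satisfies $c\succsim'_i\mu(i)$. If $c\ne\mu(i)$, then $c\succ_i\mu(i)$, which violates strategy-proofness. So her object, and hence the allocation, is unchanged. Changing one agent at a time gives monotonicity.

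Conversely, let $f$ be monotonic, and suppose that all members of $C$ weakly prefer $\nu=f(\succ'_C,\succ_{-C})$ to $\mu=f(\succ)$. Let each $i\in C$ raise $\nu(i)$ to the top of $\succ_i$. Monotonicity implies that the outcome at the new profile equals both $\mu$ and $\nu$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:deep}}]
Every serial dictatorship is efficient and monotonic. So the mechanism $f$ is efficient, and the two statements about $a_1$ follow from its definition. To prove monotonicity, let $\mu=f(\succ)$ and $E(\succ',\mu)\subset E(\succ,\mu)$. It suffices to show that $f$ uses the same order at both profiles.

If the trial yields $\tau$ at $\succ$, then $\mu$ extends $\tau$, and the trial also yields $\tau$ at $\succ'$.

Otherwise, let $t$ be the first agent who takes an object $c\ne\tau(t)$ in the trial at $\succ$. Then $c\succ_t\tau(t)$. Also, $c$ has a higher index than $\tau(t)$, so all its copies remain when $t$ chooses. Now insert agent $0$ at the front. At the turn of each of the agents $1,\ldots,t$, the remaining supply is that of the trial minus one copy. This follows by induction: an agent either makes the same choice as in the trial, or finds that the last copy of that object is the missing one and takes one other copy. Since $q_c\ge2$, agent $t$ can still take $c$, and she has no new options. So $\mu(t)=c$, and therefore $c\succ'_t\tau(t)$. If agents $1,\ldots,t-1$ follow $\tau$ in the trial at $\succ'$, then $c$ is available to $t$, and she does not take $\tau(t)$. So the trial does not yield $\tau$ at $\succ'$ either.
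\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:determined}}]
Let $f$ and $f'$ be the two mechanisms, and fix $\succ$. Let $\pi=(\mu,p,w)$ be an equilibrium at $\succ$ in the market of $f$. Order the objects by decreasing price, and let each agent $i$ raise $\mu(i)$ to the top of the objects she can afford. The resulting profile $\succ^*$ is almost unanimous, and $E(\succ^*,\mu)=X(\pi)$. So $f'(\succ^*)=f(\succ^*)=\mu$. By monotonicity, $f'(\succ)=\mu=f(\succ)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:cutoff}}]
Take an equilibrium at $\succ$ in the market of $f$, and let $v_0<v_1<\cdots$ be its distinct prices. Give cutoff $r$ to the objects with price $v_r$. Give agent $i$ the score $\max\{r:v_r\le w_i\}$. This leaves every agent's set of affordable objects unchanged, so both statements follow from Theorem \ref{thm:market}.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:housing}}]
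If $f$ is individually rational, no admissible set contains a pair $(i,\omega(i))$. So the market constructed in Appendix A satisfies $w_i\ge p_{\omega(i)}$. Conversely, an agent who can afford her endowment receives an object at least as good in equilibrium. Part 1 now follows from Theorem \ref{thm:market}.

For part 2, let $f$ have the four properties, and let $\sigma$ belong to the rights system constructed in Appendix B. Let the agents matched by $\sigma$ rank their objects first, and let the others rank their endowments first. The former receive $\sigma$ and the latter receive their endowments, so $\sigma$ is self-enforcing. Conversely, if all members of a rights system are self-enforcing, the free copies at every step are the endowments of the unmatched agents. So nobody points to an object worse than her endowment. Theorem \ref{thm:trading} gives the other properties.
\end{proof}

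\end{document}
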